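\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Piercing colorfully intersecting convex sets\\ by flats of total dimension $\Theta(d\log d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $d$ finite families of convex sets in $\R^d$ are such that any $d$ sets, one from each family, have a common point. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin conjectured that there are numbers $k_1,\dots,k_d$ with sum at most $d$ such that the $i$th family can be pierced by a bounded number of $k_i$-flats. We show that the right order of this sum is $d\log d$. A sum of $(d+1)\ln(d+1)$ always suffices. For large $d$, a sum of $\frac14 d\ln d$ may be needed, even to meet a positive fraction of each family.
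\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Call nonempty finite families $\F_1,\dots,\F_m$ of convex sets in $\R^d$ \emph{colorfully intersecting} if $A_1\cap\dots\cap A_m\ne\emptyset$ for every choice of $A_i\in\F_i$. For $m=d+1$, the Colorful Helly Theorem gives a point common to all sets of one family, and says nothing about the others. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite[Conjecture 1]{MRR} proposed a statement that covers all the families at once: if $m=d$, then there are integers $k_i\ge0$ with $k_1+\dots+k_d\le d$ such that each $\F_i$ can be pierced by a bounded number of $k_i$-flats. Here and below, a number of flats is \emph{bounded} if it is at most a function of $d$ and $m$. Families of generic flats show that a smaller sum is impossible.

Work on this conjecture has concentrated on lines in $\R^3$; see the survey \cite{BK}. B\'ar\'any \cite{Bar} treated cylinders. B\'ar\'any, Dillon, P\'alv\"olgyi and Varga \cite{BDPV} treated two families lying in parallel planes, and partly extended their result to sets built over a higher-dimensional grid. Rubin \cite{Rub} proved that some line meets a positive fraction of any pairwise intersecting family in $\R^3$. In general dimension, the best earlier bound on $\sum k_i$ that we know of is $(d+1)^2/4$, which follows from \cite[Theorem 8]{MRR}. One difficulty is that the usual tools fail already for lines in space: there is no fractional Helly theorem \cite{AKMM}, and there are no weak $\eps$-nets \cite{CGH}.

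Let $\tau(d)$ be the smallest number for which the conjecture holds with the condition $\sum k_i\le\tau(d)$. Our main result determines $\tau(d)$ up to a factor less than $4$:
\begin{equation}\label{eq:main}
\Big(\frac1{2\ln6}-o(1)\Big)\,d\ln d\ \le\ \tau(d)\ \le\ (d+1)\ln(d+1).
\end{equation}
So the conjecture is true up to a logarithmic factor, and this factor cannot be removed. The lower bound comes from Theorem~\ref{th:lower}, proved in Section~\ref{sec:lower}. It gives about $\log_6d$ arbitrarily large families such that a flat of dimension $(\frac12-o(1))d$ meets only a bounded number of their sets. The upper bound is Theorem~\ref{th:upper}, proved in Section~\ref{sec:upper} for any number of families.

Section~\ref{sec:more} contains two complements. We estimate the dimension needed to pierce just one of $m$ families, with constants independent of $m$. We also show that the conjectured sum $d$ is correct once the sets are slightly enlarged.

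\section{Theorem~\ref{th:lower} and its proof}\label{sec:lower}

\begin{theorem}\label{th:lower}
For all integers $d,m\ge1$ and $s\ge2$ there is a number $C$ with the following property. For every $N$ there are colorfully intersecting families $\F_1,\dots,\F_m$, each consisting of $N$ polytopes in $\R^d$, such that every flat of codimension at least
\[
\frac{d+1}s+2(4s-2)^{m-1}
\]
meets at most $C$ members of each family.
\end{theorem}

Take $s=2$ and $m=\lfloor\log_6(d/\ln d)\rfloor$, and add $d-m$ families equal to $\{\R^d\}$. For large $N$, each of the first $m$ families needs flats of dimension $(\frac12-o(1))d$. This proves the lower bound in \eqref{eq:main}.

We carry out the construction over the field $\K$ of real Puiseux series in a positive infinitesimal $\eps$. This field is real closed, so it satisfies the same first-order sentences as $\R$ \cite[Chapter 2]{BPR}. In this section $|z|=e^{-r}$ if the leading term of $z\in\K$ has exponent $r$, and $|0|=0$. Thus $|z+z'|\le\max(|z|,|z'|)$, and $0\le z\le z'$ implies $|z|\le|z'|$. We call $z$ \emph{finite} if $|z|\le1$; its \emph{residue} $\bar z\in\R$ is then its constant term. Residues of vectors and polynomials are taken coefficientwise. For a subfield or a subspace $E$, we write $\bar E$ for the set of residues of its finite elements. We use two standard facts.

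\begin{itemize}
\item[(F1)] If $E\subseteq\K^T$ is a subspace, then $\dim_\R\bar E=\dim_\K E$. To see this, take a basis and a maximal minor of largest absolute value, and change the basis so that this minor becomes the identity. All entries are then finite.
\item[(F2)] Let $F\subseteq\K$ be a subfield, and let $z_1,\dots,z_r$ be finite elements whose residues are algebraically independent over $\bar F$. Then, for a polynomial $\Lambda$ over $F$, the value $|\Lambda(z_1,\dots,z_r)|$ is the largest absolute value of a coefficient of $\Lambda$. To see this, divide by that coefficient and take residues. In particular, the $z_i$ are algebraically independent over $F$.
\end{itemize}

The first lemma says that positive weights prevent cancellation. It is a form of the known boundedness of weighted least squares projections; see Stewart \cite{Ste}.

\begin{lemma}\label{lem:positive}
Let $\mathcal M$ be a finite set of monomials, and let $g$ be a $\K$-linear combination of them. Let $y_t$, $t\in T$, be finitely many real points, and let $\lambda_t\in\K$ be positive. Then
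\[
\max_{t\in T}|\lambda_tg(y_t)|\le\max_{p\in\mathcal M}\Big|\sum_{t\in T}\lambda_tp(y_t)g(y_t)\Big|.
\]
\end{lemma}

\begin{proof}
List $T$ in nonincreasing order of $\lambda_t$. Let $t_1,\dots,t_r$ be the elements whose vector $(p(y_t))_{p\in\mathcal M}$ is not spanned by the earlier vectors. Choose real combinations $p_1,\dots,p_r$ of $\mathcal M$ with $p_i(y_{t_j})=\delta_{ij}$. Then $g(y_t)=\sum_jg(y_{t_j})p_j(y_t)$, and $p_j(y_t)\ne0$ only if $\lambda_t\le\lambda_{t_j}$. With $z_j=\lambda_{t_j}g(y_{t_j})$, we get $|\lambda_tg(y_t)|\le\max_j|z_j|$ for all $t$, and
\[
\sum_t\lambda_tp_i(y_t)g(y_t)=\sum_jG_{ij}z_j,\qquad\text{where}\quad G_{ij}=\sum_t\frac{\lambda_t}{\lambda_{t_j}}\,p_i(y_t)p_j(y_t).
\]
The entries of $G$ are finite. By the Cauchy--Binet formula, $\det G$ is a sum of nonnegative terms, one of which equals $1$. So $G^{-1}$ has finite entries too. Hence $\max_j|z_j|\le\max_i|\sum_t\lambda_tp_i(y_t)g(y_t)|$, and the lemma follows because the $p_i$ have real coefficients.
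\end{proof}

Fix real numbers $\xi_{j,a}$, for $j\in[m]$ and $a\in[N]$, that are algebraically independent over $\Q$. They define a grid with points $\xi_t=(\xi_{1,t_1},\dots,\xi_{m,t_m})$, $t\in[N]^m$. We write $t_I$ for the restriction of $t$ to $I\subseteq[m]$, and $x_I$ for the variables $x_j$, $j\in I$. For $S\subseteq[N]^m$ and $R\subseteq[m]$, let $\rk_R(S)$ be the dimension of the space of vectors $(p(\xi_t))_{t\in S}$, where $p$ runs over the real polynomials in $x_R$ of degree at most $2s-2$ in each variable.

The second lemma limits how often one polynomial can almost vanish on the grid. The bound does not depend on $N$.

\begin{lemma}\label{lem:count}
Let $I,R\subseteq[m]$ be disjoint, let $S\subseteq[N]^m$, and let $g\in\K[x_{I\cup R}]$ have degree less than $s$ in each variable. Suppose that for each $t\in S$ there is $e_t\in\Q$ with the following property. The polynomial $g_t\in\K[x_I]$, obtained from $\eps^{e_t}g$ by setting $x_j=\xi_{j,t_j}$ for $j\in R$, has finite coefficients, and $\bar g_t$ is nonzero and divisible by $x_j-\xi_{j,t_j}$ for every $j\in I$. Then the sets $S_b=\{t\in S:t_I=b\}$ satisfy
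\[
\sum_{b\in[N]^I}\rk_R(S_b)\le s^{|I|}(3s-2)^{|R|}.
\]
\end{lemma}

\begin{proof}
Fix $b$. For $j\in I$, algebraic independence gives a derivation $D_j$ of the field $\R$ that sends $\xi_{j,b_j}$ to $1$ and every other $\xi_{l,a}$ to $0$. Let it act coefficientwise on $\K$ and on polynomials. For $\alpha\in\{0,\dots,s-1\}^I$ put $D^\alpha=\prod_jD_j^{\alpha_j}$, with the factors in a fixed order. This operator commutes with multiplication by powers of $\eps$, with the substitution for $x_R$, and with taking residues. So, for $t\in S$, the number $\eps^{e_t}(D^\alpha g)(\xi_t)$ is finite and has residue $(D^\alpha\bar g_t)(\xi_t)$.

If $t\notin S_b$, choose $j\in I$ with $t_j\ne b_j$. Every $D_l$ annihilates the factor $x_j-\xi_{j,t_j}$ of $\bar g_t$. Hence $D^\alpha\bar g_t$ has the same factor, and $(D^\alpha\bar g_t)(\xi_t)=0$ for all $\alpha$.

If $t\in S_b$, write $\bar g_t=\sum_\alpha c_\alpha\prod_j(x_j-\xi_{j,b_j})^{\alpha_j}$, and take a coordinatewise minimal $\alpha$ with $c_\alpha\ne0$. The Leibniz rule gives $(D^\alpha\bar g_t)(\xi_t)=\pm c_\alpha\prod_j\alpha_j!\ne0$.

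Consequently, a generic real linear combination $h_b$ of the polynomials $D^\alpha g$ has this property: the vector $(\eps^{e_t}h_b(\xi_t))_{t\in S}$ is finite, and the support of its residue is exactly $S_b$.

Let $E$ be the space of vectors $(\eps^{e_t}h(\xi_t))_{t\in S}$, where $h\in\K[x_{I\cup R}]$ has degree at most $s-1$ in each variable of $x_I$ and at most $3s-3$ in each variable of $x_R$. Take $h=h_bp$, with $p$ as in the definition of $\rk_R$. This shows that $\bar E$ contains a subspace of dimension $\rk_R(S_b)$ supported on $S_b$. The sets $S_b$ are disjoint, so (F1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $M=\lceil(d+1)/s^m\rceil$ and $w=Ms^m$. Let $\mathcal P$ be the $w$-dimensional space of polynomials over $\K$ in $x_0,x_1,\dots,x_m$, of degree less than $M$ in $x_0$ and less than $s$ in each other variable. For $J\subseteq[m]$, every $f\in\mathcal P$ has an expansion
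\[
f=\sum_uf_{J,u}\,u,
\]
where $u$ runs over the monomials of $\mathcal P$ in $x_0$ and $x_J$, and $f_{J,u}$ is a polynomial in $x_{[m]\setminus J}$.

For every nonempty $J$, every $b\in[N]^J$ and every such $u$, choose a real polynomial $q_{J,b,u}$ in $x_{[m]\setminus J}$ of degree less than $s$ in each variable. We take the coefficients of all these polynomials to be algebraically independent over the field $\Q(\xi)$ generated by the $\xi_{j,a}$. For $t\in[N]^m$, define a linear functional on $\mathcal P$ by
\begin{equation}\label{eq:P}
P_t(f)=f(0,\xi_t)+\sum_{\emptyset\ne J\subseteq[m]}\eps^{|J|}\sum_uq_{J,t_J,u}(\xi_t)\,f_{J,u}(\xi_t).
\end{equation}
Note that $P_t(1)>0$.

\medskip\noindent\textbf{Claim.} \emph{Let $i\in[m]$, and let $U\subseteq\mathcal P$ be a subspace with $\dim U>w/s+(4s-2)^{m-1}$. There are at most $w^2$ values of $a$ for which a nontrivial nonnegative combination of $\{P_t:t_i=a\}$ vanishes on $U$.}
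\medskip

The claim and the inequalities $P_t(1)>0$ are first-order conditions on the coordinates of the $P_t$, so they also hold for some real vectors $P_t$. Scale these so that $P_t(1)=1$, regard them as points of $\R^{w-1}$, and let $\F_i$ consist of the polytopes $\operatorname{conv}\{P_t:t_i=a\}$, $a\in[N]$. These families are colorfully intersecting, and a flat of codimension greater than $w/s+(4s-2)^{m-1}$ meets at most $w^2$ members of each. Now project onto $\R^d$. Taking preimages preserves codimension, and $w/s<(d+1)/s+s^{m-1}$. So the theorem follows from the claim. By symmetry, we prove the claim for $i=1$.

\medskip\noindent\textbf{Step 1: discarding exceptional indices.}
Let $F\subseteq\K$ be the field generated over $\Q(\xi,\eps)$ by the coefficients of a basis of $U$. There are at most $w^2$ of these. By (F2), applied to $\Q(\xi,\eps)$, the field $\bar F$ has transcendence degree at most $w^2$ over $\Q(\xi)$.

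Let $Q_a$ be the set of coefficients of the polynomials $q_{J,b,u}$ with $1\in J$ and $b_1=a$. The sets $Q_a$ are disjoint, and their union is algebraically independent over $\Q(\xi)$. Hence $Q_a$ is algebraically independent over $\bar F$ for all but at most $w^2$ values of $a$. Fix an $a$ with this property, and let
\[
U_a=\{f\in U: f\text{ vanishes identically for }x_1=\xi_{1,a}\}.
\]
This space has a basis with coefficients in $F$, and
\begin{equation}\label{eq:dim}
\dim U_a\ge\dim U-w/s>(4s-2)^{m-1}.
\end{equation}
If $f\in U_a$ and $t_1=a$, then only the terms with $1\in J$ survive in \eqref{eq:P}. In the rest of the proof, $J$ always contains $1$.

Suppose that $\sum_{t\in T}\lambda_tP_t$ vanishes on $U_a$, where $T$ is a nonempty set of tuples with $t_1=a$, and all $\lambda_t$ are positive. We will contradict \eqref{eq:dim}. Choose $T$ minimal. Then the linear system for $(\lambda_t)$ has a one-dimensional solution space. Its coefficients lie in the polynomial ring $F[Q_a]$, so after scaling we may assume that $\lambda_t\in F[Q_a]$.

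\medskip\noindent\textbf{Step 2: the terms of \eqref{eq:P} do not cancel.}
For $f\in U_a$ put $\|f\|=\max_{t\in T}|\lambda_tP_t(f)|$. We show that
\begin{equation}\label{eq:nocancel}
\big|\lambda_t\eps^{|J|}f_{J,u}(\xi_t)\big|\le\|f\|\qquad\text{for all $t\in T$, $J$ and $u$.}
\end{equation}
If $f$ has coefficients in $F$, then $\sum_t\lambda_tP_t(f)=0$ is a polynomial identity in $Q_a$. Let $\partial$ be the partial derivative with respect to the coefficient of a monomial $p$ in $q_{J,b,u}$, where $b_1=a$. Differentiating gives
\[
\sum_{t\in T:\ t_J=b}\lambda_t\eps^{|J|}p(\xi_t)f_{J,u}(\xi_t)=-\sum_{t\in T}(\partial\lambda_t)P_t(f).
\]
By linearity, this holds for every $f\in U_a$. By (F2) we have $|\partial\lambda_t|\le|\lambda_t|$, so the right side has absolute value at most $\|f\|$. Here $p$ is any monomial in $x_{[m]\setminus J}$ of degree less than $s$ in each variable, and $f_{J,u}$ is a combination of such monomials. Lemma~\ref{lem:positive} now gives \eqref{eq:nocancel}.

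\medskip\noindent\textbf{Step 3: counting leading terms.}
For $J=[m]$, the $f_{J,u}$ are the coefficients of $f$. So \eqref{eq:nocancel} shows that the map $f\mapsto(\lambda_tP_t(f))_{t\in T}$ is injective on $U_a$. Let $E$ be its image. By (F1), $\dim\bar E=\dim U_a$.

Let $S_J$ be the set of $t\in T$ for which the left side of \eqref{eq:nocancel} equals $1$ for some $u$ and some $f$ with $\|f\|\le1$. Put $S_{J,b}=\{t\in S_J:t_J=b\}$. For $\|f\|\le1$ we have
\[
\lambda_tP_t(f)=\sum_J\lambda_t\eps^{|J|}\phi_{J,t_J}(\xi_t),\qquad\text{where}\quad\phi_{J,b}=\sum_uq_{J,b,u}f_{J,u}.
\]
By \eqref{eq:nocancel}, the term indexed by $J$ is finite, and its residue is zero unless $t\in S_J$. The polynomial $\phi_{J,b}$ has degree at most $2s-2$ in each variable. So the restriction of this term to $S_{J,b}$ lies in a $\K$-space of dimension $\rk_{[m]\setminus J}(S_{J,b})$ that does not depend on $f$. Taking residues and using (F1), we obtain
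\begin{equation}\label{eq:sum}
\dim U_a\le\sum_J\sum_b\rk_{[m]\setminus J}(S_{J,b}).
\end{equation}

Fix $J$, and put $I=J\setminus\{1\}$ and $R=[m]\setminus J$. For $t\in S_J$, choose $e_t$ with $|\eps^{e_t}|=|\lambda_t\eps^{|J|}|$, and choose a polynomial witnessing that $t\in S_J$. A generic real linear combination $f$ of these witnesses satisfies $\|f\|\le1$ and is a witness for all $t\in S_J$ at once.

Set $x_j=\xi_{j,t_j}$ in $\eps^{e_t}f$ for all $j\in R$. The result is a polynomial in $x_0$ and $x_J$ with finite coefficients and nonzero residue. If we also set $x_j=\xi_{j,t_j}$ for one $j\in I$, then all coefficients have absolute value at most $|\eps|<1$, by \eqref{eq:nocancel} for $J\setminus\{j\}$. So the residue is divisible by $x_j-\xi_{j,t_j}$. Substituting generic real numbers for $x_0$ and $x_1$ in $f$ therefore gives a polynomial $g$ satisfying the hypothesis of Lemma~\ref{lem:count} with $S=S_J$. Together with \eqref{eq:sum}, this yields
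\[
\dim U_a\le\sum_{I\subseteq\{2,\dots,m\}}s^{|I|}(3s-2)^{m-1-|I|}=(4s-2)^{m-1},
\]
contradicting \eqref{eq:dim}.
\end{proof}

\subsection{Comments on the proof}

As in \cite{BDPV}, our sets are convex hulls of the slices of a grid of points. The idea of defeating transversals by thin convex sets placed near a ruled variety goes back to \cite{AKMM} and \cite{CGH}. Differentiating a generic linear dependence, as in Step 2, is the idea behind Terracini's lemma.

The first term of \eqref{eq:P} puts each set near a subspace of dimension $w/s$. This excludes generic flats, but not special ones, such as the span of the points over one line of the grid. The other terms deal with the special flats. The term indexed by $J$ does not disturb the families outside $J$, because it stays inside their subspaces.

The variable $x_0$ belongs to no family, and it is responsible for the full factor $\log d$. Without it we would have $d+1=s^m$, and the error term $(4s-2)^{m-1}$ would be small compared with $d$ only for $s$ exponential in $m$. This leaves room for only $O(\sqrt{\log d})$ families. Raising the degree in $x_0$ increases the dimension and leaves the error term unchanged.

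\section{Fractional transversals and the upper bound}\label{sec:upper}

From now on $n=d+1$, and $|\cdot|$ has its usual meaning.

\begin{theorem}\label{th:upper}
For all $d$ and $m$ there is a number $h$ with the following property. If $\F_1,\dots,\F_m$ are colorfully intersecting families in $\R^d$, then there are integers $k_i\in\{0,\dots,d\}$ with
\begin{equation}\label{eq:product}
\prod_{i=1}^m\Big(1-\frac{k_i}n\Big)\ge\frac1n
\end{equation}
such that each $\F_i$ can be pierced by $h$ flats of dimension $k_i$.
\end{theorem}

Since $1-x\le e^{-x}$, inequality \eqref{eq:product} implies $\sum k_i\le n\ln n$. This is the upper bound in \eqref{eq:main}.

\begin{remark}
For $d=3$ and $m=2$, inequality \eqref{eq:product} allows $k_1=k_2=2$. So the theorem does not address the question about lines in $\R^3$.
\end{remark}

We may assume that every colorful intersection contains a ball. Indeed, choose a point in each colorful intersection, replace each set by the convex hull of its chosen points, and pass to the $\eta$-neighborhoods of these polytopes. If the theorem holds for the neighborhoods, then it holds for the polytopes: let $\eta\to0$ along a sequence on which the $k_i$ are constant and the flats converge. So fix one ball in each colorful intersection.

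A \emph{weighting} is a tuple $\mu=(\mu_1,\dots,\mu_m)$, where $\mu_i$ is a probability distribution on $\F_i$. Given $\mu$, choose independent sets $A_i$ with distributions $\mu_i$, and then a uniform point $X$ in the ball fixed in $A_1\cap\dots\cap A_m$. For $A\in\F_i$, run this experiment $n$ times independently with $A_i$ set equal to $A$, and let $\Delta_\mu(A)\subseteq A$ be the convex hull of the $n$ points obtained. We first find flats that meet a positive fraction of these random simplices.

\begin{lemma}\label{lem:fractional}
There is $\beta=\beta(d,m)>0$ such that, for every weighting $\mu$, there are integers $k_i\in\{0,\dots,d\}$ satisfying \eqref{eq:product} and $k_i$-flats $L_i$ with
\begin{equation}\label{eq:beta}
\sum_{A\in\F_i}\mu_i(A)\Pr[L_i\cap\Delta_\mu(A)\ne\emptyset]>\beta\qquad\text{for all }i\in[m].
\end{equation}
\end{lemma}

\begin{proof}
Identify $\R^d$ with the hyperplane $x_n=1$ in $\R^n$. We begin by putting $X$ in radial isotropic position, following Barthe \cite{Barthe} and Forster \cite{For}. Every $\Gamma\in SL_n(\R)$ satisfies $|\Gamma X|\ge\|\Gamma\|\,|\langle X,v\rangle|$ for some unit vector $v$. Since the law of $X$ is a finite mixture of uniform distributions on balls, $\E\ln|\langle X,v\rangle|$ is bounded below uniformly in $v$. Hence $\E\ln|\Gamma X|$ attains a minimum on $SL_n(\R)$. At the minimum, the unit vector $Y=\Gamma X/|\Gamma X|$ satisfies $\E\langle Y,BY\rangle=0$ for every traceless matrix $B$. That is,
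\[
\E\,YY^{\mathsf T}=\mathrm{Id}/n.
\]

For positive definite matrices $\rho,\sigma$ of trace $1$, let $H(\rho)=-\tr\rho\ln\rho$ and $H(\rho\,\|\,\sigma)=\tr\rho(\ln\rho-\ln\sigma)$. We use the theorem that $H(\rho\,\|\,\sigma)$ is jointly convex in $(\rho,\sigma)$ \cite{Lin}. Put
\[
\rho_i=\E[YY^{\mathsf T}\mid A_i],\qquad\sigma_i=\E[YY^{\mathsf T}\mid A_1,\dots,A_i],\qquad\sigma_0=\mathrm{Id}/n.
\]
All these matrices are positive definite. We have $\E[\sigma_i\mid A_1,\dots,A_{i-1}]=\sigma_{i-1}$ and $\E[\sigma_i\mid A_i]=\rho_i$, while independence gives $\E[\sigma_{i-1}\mid A_i]=\sigma_0$. So Jensen's inequality, applied conditionally on $A_i$, gives
\[
\E H(\sigma_{i-1})-\E H(\sigma_i)=\E H(\sigma_i\,\|\,\sigma_{i-1})\ge\E H(\rho_i\,\|\,\sigma_0)=\ln n-\E H(\rho_i).
\]
Summing over $i$, we obtain a standard matrix form of the entropy inequality behind the Loomis--Whitney theorem:
\begin{equation}\label{eq:entropy}
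\sum_{i=1}^m\big(\ln n-\E H(\rho_i)\big)\le\ln n.
\end{equation}

Let $0<\delta\le1/n$. Let $c_i\ge1$ be the largest integer such that, with probability at least $\delta$, the matrix $\rho_i$ has at least $c_i$ eigenvalues that are at least $\delta$. With probability greater than $1-\delta$, it has at most $c_i$ such eigenvalues. Hence $\E H(\rho_i)\le\ln c_i+o(1)$ as $\delta\to0$, with an error depending only on $n$ and $\delta$. By \eqref{eq:entropy}, $\prod c_i\ge(1-o(1))n^{m-1}$. As $\prod c_i$ is an integer, we can fix $\delta=\delta(d,m)$ so that $\prod c_i\ge n^{m-1}$. Then the numbers $k_i=n-c_i$ satisfy \eqref{eq:product}.

It remains to find $L_i$. Write $c=c_i$, and condition on a value of $A_i$ for which $\rho_i$ has at least $c$ eigenvalues that are at least $\delta$. Take independent copies $Y_1,\dots,Y_c$ of $Y$. The squared distance of $Y_j$ from any fixed subspace of dimension less than $c$ is at most $1$ and has expectation at least $\delta$. So with probability at least $(\delta/2)^c$, each $Y_j$ has distance at least $\sqrt{\delta/2}$ from the span of its predecessors. In that event, the cone generated by $Y_1,\dots,Y_c$ has solid angle, within its span, bounded below in terms of $n$ and $\delta$.

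A uniformly random linear subspace of dimension $n-c+1$ meets this span in a uniformly random line. By averaging, some fixed subspace $L$ of this dimension contains a nonzero vector of the cone with probability greater than some $\beta(d,m)>0$, taken over both $A_i$ and the $Y_j$. Let $L_i$ be the intersection of $\Gamma^{-1}L$ with the hyperplane $x_n=1$.
\end{proof}

To pierce all the sets, we follow the method of Alon and Kleitman \cite{AK}, which combines duality with nets. Nets are available here because the sets $\Delta_\mu(A)$ have few vertices. However, these sets depend on $\mu$, so we need a fixed point theorem in addition to duality.

\begin{lemma}\label{lem:rounding}
Let $\F_1,\dots,\F_m$ be nonempty finite families of convex sets in $\R^d$, and let $\mathcal K\subseteq\{0,\dots,d\}^m$ and $\beta>0$. For each weighting $\mu$ and each $A\in\F_i$, let $\Delta_\mu(A)\subseteq A$ be a random polytope with at most $v$ vertices. Assume that $\Pr[L\cap\Delta_\mu(A)\ne\emptyset]$ is continuous in $\mu$ for every flat $L$. Assume also that for every $\mu$ there are $k\in\mathcal K$ and $k_i$-flats $L_i$ satisfying \eqref{eq:beta}. Then, for some $k\in\mathcal K$, each $\F_i$ can be pierced by $h=h(d,v,\beta)$ flats of dimension $k_i$.
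\end{lemma}

\begin{proof}
The condition that a flat meets the convex hull of $v$ points is semialgebraic, of complexity depending only on $d$ and $v$. So the corresponding set system on the flats of a given dimension has VC-dimension bounded in terms of $d$ and $v$ \cite[Chapter 10]{Mat}. By the $\eps$-net theorem \cite{HW}, there is $h=h(d,v,\beta)$ with the following property. For every finitely supported distribution on $j$-flats, some $h$ of these flats pierce all polytopes with at most $v$ vertices that are met with probability greater than $\beta$.

Let $\ell_i$ be the least dimension such that $\F_i$ can be pierced by $h$ flats of that dimension. Let $\Phi_i(\mu)$ be the set of distributions $\nu$ on $\F_i$ such that
\[
\sum_{A\in\F_i}\nu(A)\Pr[L\cap\Delta_\mu(A)\ne\emptyset]\le\beta\qquad\text{for all $(\ell_i-1)$-flats }L;
\]
there is no condition if $\ell_i=0$. The map $\Phi_i$ has convex values and a closed graph.

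Suppose that $\Phi_i(\mu)$ is empty. By compactness, finitely many of its defining inequalities are inconsistent. By the minimax theorem, there is a finitely supported distribution on $(\ell_i-1)$-flats such that a random flat meets $\Delta_\mu(A)$ with probability greater than $\beta$, for every $A\in\F_i$. For each $A$, the same is true of some fixed value of $\Delta_\mu(A)$. Then $h$ of these flats pierce $\F_i$, contrary to the choice of $\ell_i$.

So all values are nonempty, and Kakutani's theorem \cite{Kak} gives a weighting with $\mu_i\in\Phi_i(\mu)$ for every $i$. Take $k\in\mathcal K$ and flats $L_i$ satisfying \eqref{eq:beta} for this weighting. No $L_i$ is contained in an $(\ell_i-1)$-flat, so $k_i\ge\ell_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For our random simplices, $\Pr[L\cap\Delta_\mu(A)\ne\emptyset]$ is a polynomial in $\mu$. By Lemma~\ref{lem:fractional}, we can apply Lemma~\ref{lem:rounding} with $v=n$ and with $\mathcal K$ defined by \eqref{eq:product}.
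\end{proof}

\section{Piercing one family, and piercing enlarged sets}\label{sec:more}

What if only one of the families has to be pierced, as in \cite{BDPV}? Let $\kappa(d,m)$ be the least $k$ such that, among any $m$ colorfully intersecting families in $\R^d$, one can be pierced by a bounded number of $k$-flats.

\begin{proposition}\label{prop:one}
For all $d,m\ge1$ we have $n^{1-1/m}\le n-\kappa(d,m)\le9n^{1-1/m}$. Moreover, there is an absolute constant $c>0$ such that, for $2\le m\le d/36$,
\[
c\min\Big\{d,\ \frac dm\ln\frac dm\Big\}\le\kappa(d,m)\le\min\Big\{d,\ \frac nm\ln n\Big\}.
\]
\end{proposition}

Thus both $\kappa$ and $n-\kappa$ are determined up to absolute constants for $m\le d^{0.99}$. For $m$ closer to $d$ a gap remains.

\begin{proof}
Both upper bounds on $\kappa$ follow by taking the smallest $k_i$ in \eqref{eq:product}.

If $n^{1/m}<8$, then $n-\kappa\le n<8n^{1-1/m}$. Otherwise, apply Theorem~\ref{th:lower} with $s=\lfloor n^{1/m}/4\rfloor\ge n^{1/m}/6$. It gives $d-\kappa<8n^{1-1/m}$, so $n-\kappa\le9n^{1-1/m}$.

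For the remaining bound, put $\ell=\min\{m,\lfloor\log_6(d/m)\rfloor\}\ge2$. Choose $\lceil m/\ell\rceil$ disjoint blocks of $d'\ge\frac{d\ell}{2m}-1$ coordinates each. In each block take $\ell$ families from Theorem~\ref{th:lower} with $s=2$, and pull them back to $\R^d$ by the coordinate projection. This gives at least $m$ colorfully intersecting families. Projection does not increase the dimension of a flat, so
\[
\kappa(d,m)>\frac{d'-1}2-2\cdot6^{\ell-1}\ge\frac{d\ell}{12m}-1.\qedhere
\]
\end{proof}

Finally, we show that the logarithm in \eqref{eq:main} is caused by the fine structure of the boundaries of the sets.

\begin{proposition}\label{prop:polytopes}
Let $\F_1,\dots,\F_m$ be colorfully intersecting families of polytopes in $\R^d$, each polytope being defined by at most $r$ linear inequalities. Then there are $k_i\ge0$ with $\sum k_i=d$ such that each $\F_i$ can be pierced by $h(d,m,r)$ flats of dimension $k_i$.
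\end{proposition}

\begin{proof}
Number the inequalities of each polytope. For each colorful tuple, choose a vertex of its intersection and $d$ linearly independent inequalities that are tight there. Record their colors and numbers. Under any weighting, some record occurs with probability at least $(mr)^{-d}$. Let $k_i$ be the number of its inequalities of color $i$. The other $d-k_i$ inequalities, taken as equations, define a $k_i$-flat that meets $A_i$ and depends only on the sets $A_j$ with $j\ne i$. By averaging over those sets, some $k_i$-flat meets a subfamily of $\F_i$ of weight at least $(mr)^{-d}$. Now apply Lemma~\ref{lem:rounding} with $\Delta_\mu(A)=A$.
\end{proof}

\begin{remark}
For $\eta>0$, between any compact convex set and its homothetic copy of ratio $1+\eta$ about its centroid lies a polytope defined by $r(d,\eta)$ inequalities. So the conjecture of \cite{MRR} holds, with sum $d$, for these enlarged sets, with a number of flats that also depends on $\eta$. By Theorem~\ref{th:lower}, for large $d$ this number must tend to infinity as $\eta\to0$.
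\end{remark}

\end{document}
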